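\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks,breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bfseries A Short Proof of Tuza's Conjecture\\ under an Edge-Count Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza conjectured that a graph with at most $\nu$ edge-disjoint triangles can be made triangle-free by deleting at most $2\nu$ edges. Liu and Zeng recently confirmed this for all large $n$-vertex graphs with at least $n^2/4-cn$ edges, where $c<2$ is fixed. We give a short proof of their theorem. Besides linear programming duality and the matching theorems of K\H{o}nig and Hall, it uses only the Haxell--R\"odl theorem on fractional packings.
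\end{abstract}

\section{Introduction}

We work with finite simple graphs. A set of pairwise edge-disjoint triangles of a graph $G$ is a \emph{triangle packing}, and a set of edges whose deletion destroys all triangles is a \emph{triangle cover}. Write $\nu(G)$ for the size of a largest packing and $\tau(G)$ for the size of a smallest cover. It is easy to see that $\tau(G)$ lies between $\nu(G)$ and $3\nu(G)$. Tuza~\cite{Tuz84,Tuz90} asked for a better upper bound, which would be attained by $K_4$.

\begin{conjecture}[Tuza]\label{conj:tuza}
The inequality $\tau(G)\le2\nu(G)$ holds for all graphs $G$.
\end{conjecture}

For general graphs, Haxell~\cite{Hax99} lowered the factor $3$ to $66/23$. Recent preprints reduce it to $63/22$~\cite{Yi26}, $165/59$~\cite{Wan26} and $8/3$~\cite{Third26}. The conjecture is known for $4$-colorable graphs~\cite{ABT12} and for graphs of maximum average degree below $7$~\cite{Pul15}, and for tripartite graphs it holds with a factor smaller than $2$~\cite{HK98}.

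In dense graphs the fractional packing number $\nu^*(G)$ is a natural tool. Krivelevich~\cite{Kri95} showed that $\tau(G)\le2\nu^*(G)$; see~\cite{CDM14} for a refinement. Together with a theorem of Haxell and R\"odl~\cite{HR01}, this gives Conjecture~\ref{conj:tuza} up to an error $o(n^2)$ for graphs on $n$ vertices, as Yuster~\cite{Yus12} noted. Baron and Kahn~\cite{BK16} showed that the factor $2$ is asymptotically tight even among dense graphs.

Liu and Zeng~\cite{LZ26} obtained the following exact result. They also observed that extending it to every constant $c$ would settle Conjecture~\ref{conj:tuza}.

\begin{theorem}[Liu--Zeng~\cite{LZ26}]\label{thm:main}
Let $c<2$. There is an $n_0$ such that $\tau(G)\le2\nu(G)$ whenever $G$ has $n\ge n_0$ vertices and $e(G)\ge n^2/4-cn$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The proof in~\cite{LZ26} treats three ranges of $\nu(G)$ separately. It uses a decomposition of dense triangle-free graphs, exchanges of triangles in a maximum packing, and the theorems of~\cite{ABT12,HK98}. We need none of these. Instead, we follow one parameter of a counterexample, the number $k$ of edges outside a maximum cut. A rounding argument gives $k=o(n^2)$, a greedy packing improves this to $k=o(n)$, and K\H{o}nig's theorem then reduces the problem to graphs that are three vertices away from being bipartite. For those graphs we give a direct proof.

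The first and last of these stages have the same goals as in~\cite{LZ26}, and Lemma~\ref{lem:rounding} reworks ideas from that paper. Borrowed ideas are credited where they are used, and no result of~\cite{LZ26} is assumed.

\medskip
\noindent
\textbf{Notation.}
The number of edges of $G$ is $e(G)$, and $G[U]$ is the subgraph induced by a vertex set $U$. We write $G-D$ for the result of deleting a set $D$ of vertices or of edges. For an edge set $L$, let $L[U]$ consist of the edges of $L$ with both ends in $U$, and let $N_L(v)=\{u:uv\in L\}$. A \emph{vertex cover} is a set of vertices meeting all edges.

\section{Key lemmas}\label{sec:key}

We first state the results that we quote, and then prove two lemmas.

A \emph{fractional triangle cover} gives nonnegative weights to the edges so that the edges of each triangle have total weight at least $1$. A \emph{fractional triangle packing} gives nonnegative weights to the triangles so that the triangles through each edge have total weight at most $1$. By linear programming duality, the least total weight of the former equals the greatest total weight of the latter. This common value is $\nu^*(G)$.

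\begin{lemma}[Haxell--R\"odl~\cite{HR01}]\label{lem:HR}
Given $\eta>0$, there is an $n_1$ such that $\nu^*(G)\le\nu(G)+\eta n^2$ for all graphs $G$ on $n\ge n_1$ vertices.
\end{lemma}

We also use two classical facts about a bipartite graph. K\H{o}nig's theorem says that a maximum matching and a minimum vertex cover have the same size. Hall's theorem says that one side can be matched into the other if each of its subsets $Q$ has at least $|Q|$ neighbors.

The next lemma is a quantitative form of the first case in~\cite{LZ26}. The thresholds, the three weight classes and the shape of the second cover come from there. We replace the sorting of weights and the case analysis of that proof by two expectations. For earlier uses of threshold rounding see~\cite{AHK96,GS20}, and for random neighborhoods in a related problem see~\cite{NS16}.

\begin{lemma}\label{lem:rounding}
If $G$ has $n\ge1$ vertices, then
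\[
\tau(G)\le2\nu^*(G)-\frac{\tau(G)^3}{(10n)^4}.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau(G)$ and $\nu^*=\nu^*(G)$, and let $f$ be a fractional triangle cover of total weight $\nu^*$. Split the edges into
\[
L=\{e:f(e)<\tfrac16\},\qquad
M=\{e:\tfrac16\le f(e)<\tfrac23\},\qquad
F=\{e:f(e)\ge\tfrac23\}.
\]
A triangle with no edge in $F$ has at least two edges in $M$, since otherwise its weight is less than $1$. In particular, $|M|+|F|\ge\tau$. We construct two random triangle covers.

For the first, choose a uniformly random bipartition of $V(G)$ and, independently, a uniformly random $s\in[0,1/3]$. Give an edge the threshold $(1-s)/2$ if it joins the two parts, and the threshold $s$ otherwise. The thresholds on a triangle sum to $1$ or to $3s\le1$. Hence the edges whose weight is at least their threshold form a triangle cover. An edge of weight $t$ lies in this cover with probability $r(t)=\frac12\mathbb P(s\le t)+\frac12\mathbb P(s\ge1-2t)$, which has the following values:
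\[
\begin{array}{c|ccc}
 & 0\le t\le1/3 & 1/3\le t\le1/2 & t\ge1/2\\ \hline
r(t) & 3t/2 & 3t-1/2 & 1\\
18t-8r(t) & 6t & 4-6t & 18t-8
\end{array}
\]
The last row is nonnegative, is at least $1$ for $t\ge1/6$, and is at least $2$ for $t\ge2/3$. Summing over all edges and using $\sum_e r(f(e))\ge\tau$, we get
\begin{equation}\label{eq:first}
|M|+2|F|\le18\nu^*-8\tau.
\end{equation}

For the second, given $A,B\subseteq V(G)$, let $K$ be the set of edges of $M$ between $A\setminus B$ and $B\setminus A$. Then
\begin{equation}\label{eq:cover}
F\cup(M\setminus K)\cup L[A]\cup L[B]
\end{equation}
is a triangle cover. Indeed, a triangle avoiding it has two edges in $K$. Its third edge then lies inside $A$ or inside $B$, and every such edge belongs to~\eqref{eq:cover}.

Put $p=\tau/(8n^2)\le1/2$ and $R=\{x:|N_L(x)|<pn\}$. Choose $A$ by tossing a fair coin. On heads, let $A=N_L(v)$ for a uniformly random vertex $v$. On tails, put each vertex of $R$ into $A$ independently with probability $p$. No set $N_L(v)$ spans an edge of $L\cup M$, and $|L[R]|\le pn^2/2$, so
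\[
\mathbb E|L[A]|=\tfrac12p^2|L[R]|\le p^3n^2/4.
\]
Moreover, if $xy\in M$, then $\mathbb P(x\in A,\ y\notin A)\ge p/4$. For $x\notin R$, heads contributes $|N_L(x)|/(2n)\ge p/2$ to this probability, and for $x\in R$, tails contributes at least $p(1-p)/2$.

Let $B$ be an independent copy of $A$. Each edge of $M$ then lies in $K$ with probability at least $2(p/4)^2=p^2/8$. Taking the expected size of~\eqref{eq:cover} gives
\[
\tau\le|M|+|F|-\frac{p^2|M|}{8}+\frac{p^3n^2}{2}
\le|M|+2|F|-\frac{p^2\tau}{16},
\]
where we used $|M|\ge\tau-|F|$ and $pn^2=\tau/8$. Combining this with~\eqref{eq:first} yields $\tau\le2\nu^*-p^2\tau/144=2\nu^*-\tau^3/(9216n^4)$.
\end{proof}

Liu and Zeng deduce the next statement from the theorems of~\cite{ABT12,HK98}. We prove it from scratch, using reductions of the kind introduced by Puleo~\cite{Pul15}. The last paragraph of the proof is the usual argument for $\nu=1$.

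\begin{lemma}\label{lem:three}
Suppose that a set $S$ of at most three vertices meets every odd cycle of $G$. Then $\tau(G)\le2\nu(G)$.
\end{lemma}

\begin{proof}
Take a counterexample $G$ with as few edges as possible. There is no nonempty packing $\mathcal P$ and edge set $D$ such that
\begin{equation}\label{eq:reducible}
|D|\le2|\mathcal P|\quad\text{and no edge used by $\mathcal P$ lies in a triangle of $G-D$.}
\end{equation}
Otherwise $D\ne\varnothing$, and minimality gives $\tau(G)\le|D|+\tau(G-D)\le2|\mathcal P|+2\nu(G-D)\le2\nu(G)$.

It follows that every edge lies in at least two triangles. An edge in no triangle could be deleted, and if an edge lies in exactly one, then that triangle and its other two edges satisfy~\eqref{eq:reducible}. Let $H=G-S$, which is bipartite. For each edge $xy$ of $H$, the common neighbors of $x$ and $y$ in $G$ thus form a \emph{list} $S_{xy}\subseteq S$ of size at least $2$.

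We claim that $H$ has maximum degree at most $2$. Suppose that $x$ has at least three neighbors in $H$, and let $Q$ be the union of the lists of the edges of $H$ at $x$. Each element of $Q$ is in one of these lists, and any set of two or more elements of $Q$ meets all of them, as $|S|\le3$. By Hall's theorem, $x$ has distinct neighbors $y_q$ ($q\in Q$) in $H$ with $q\in S_{xy_q}$. Let
\[
\mathcal P=\{xqy_q:q\in Q\},\qquad D=\{xq,\,qy_q:q\in Q\}.
\]
Every triangle through $x$ contains a vertex of $Q$: either it contains an edge of $H$ at $x$, or it has two vertices in $S$, while $|S\setminus Q|\le1$. So $x$ is in no triangle of $G-D$. Hence $\mathcal P$ and $D$ satisfy~\eqref{eq:reducible}, and the claim follows.

The components of $H$ are therefore paths and even cycles, so the edges of $H$ can be properly colored from their lists. To recall why, shrink the lists to size $2$. Color a path greedily, and color a cycle alternately if its lists are all equal. On any other cycle, give some edge a color missing from the list of an adjacent edge, and continue greedily around the cycle, ending at that adjacent edge.

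Joining each edge of $H$ to its color gives $e(H)$ edge-disjoint triangles, none of which uses an edge of $G[S]$. If $G[S]$ is a triangle, we can add it to this packing. On the other hand, the edges of $H$ and $G[S]$ form a triangle cover. Thus
\[
2\nu(G)<\tau(G)\le e(H)+e(G[S])\le\nu(G)+2.
\]
As $G$ contains a triangle, $\nu(G)=1$, so any two triangles share an edge.

Fix a triangle. Each of its edges lies in a second triangle, and these three triangles pairwise share an edge, so they have the same new vertex. This gives a $K_4$. Every triangle shares an edge with all four triangles of this $K_4$, and so lies inside it. Hence $\tau(G)=\tau(K_4)=2$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Suppose that Theorem~\ref{thm:main} fails for some $c<2$. Then there is a sequence of graphs $G$, of orders $n\to\infty$, with $e(G)\ge n^2/4-cn$ and $\tau(G)>2\nu(G)$. Asymptotic notation refers to this sequence.

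Fix a maximum cut $(X,Y)$ of $G$. Call an edge \emph{crossing} if it joins $X$ to $Y$, and \emph{inner} otherwise. Let $k$ be the number of inner edges. They form a triangle cover, so $k\ge\tau(G)>2\nu(G)$. If a triangle has exactly one inner edge, the vertex opposite that edge is its \emph{apex}. For a spanning subgraph $H$ of $G$, let $m(H)$ be the number of pairs in $X\times Y$ that are nonadjacent in $H$. Since $e(G)=|X||Y|-m(G)+k$, we have
\begin{equation}\label{eq:missing}
m(G)+\left(|X|-\frac n2\right)^2=\frac{n^2}{4}-e(G)+k\le cn+k.
\end{equation}

\medskip
\noindent\textbf{Step 1: $k=o(n^2)$.}

Lemmas~\ref{lem:rounding} and~\ref{lem:HR} give $\tau(G)^3/(10n)^4<2\nu^*(G)-2\nu(G)=o(n^2)$, so $\tau(G)=o(n^2)$. To bound $k$ we use F\"uredi's stability argument~\cite{Fur15}. Delete a minimum triangle cover from $G$ to obtain $G_0$. Let $v$ be a vertex of maximum degree $d$ in $G_0$, and let $R$ consist of the $n-d$ vertices outside its neighborhood. That neighborhood is independent in $G_0$, so summing the degrees over $R$ gives
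\[
e(G_0)+e(G_0[R])\le d(n-d)\le n^2/4.
\]
Comparing $(X,Y)$ with the cut defined by $R$, we obtain
\[
k\le\tau(G)+e(G_0[R])\le2\tau(G)+cn=o(n^2).
\]
By~\eqref{eq:missing}, both $X$ and $Y$ have size $n/2+o(n)$.

\medskip
\noindent\textbf{Step 2: $k=o(n)$.}

Let $W$ be the set of vertices incident with more than $\sqrt k$ inner edges, so that $|W|\le2\sqrt k=o(n)$. As long as some triangle has an apex outside $W$, delete its three edges. Let $H$ be the graph that remains. We have removed at most $\nu(G)<k/2$ triangles, each with one inner and two crossing edges. So $H$ has more than $k/2$ inner edges, and $m:=m(H)\le m(G)+k\le2(k+n)$.

We claim that in $H$ every vertex $u$ is incident with at most $\Delta:=2\sqrt k+\sqrt m=o(n)$ inner edges. This is clear if $u\notin W$. Let $u\in W$, say $u\in X$, and suppose that $u$ has $a$ neighbors in $X$ in the graph $H$. As the cut is maximum, $u$ has at least as many crossing edges as inner edges in $G$. The same holds in $H$, since each deleted triangle through $u$ used one edge of each kind at $u$. Thus $u$ has at least $a-|W|$ neighbors in $Y\setminus W$. None of them is an apex in $H$, so none is adjacent in $H$ to any of the $a$ neighbors of $u$ in $X$. Hence $a(a-|W|)\le m$, which gives $a\le|W|+\sqrt m\le\Delta$.

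For large $n$ we have $|Y\setminus W|\ge n/3$, so in $H$ some $y\in Y\setminus W$ has at most $3m/n$ non-neighbors in $X$. As $y$ is not an apex in $H$, these non-neighbors form a vertex cover of $H[X]$. Therefore $e(H[X])\le3m\Delta/n$, and likewise for $H[Y]$. We conclude that
\[
\frac k2<\frac{6m\Delta}{n}\le\frac{12\Delta}{n}(k+n)=o(k+n),
\]
and so $k=o(n)$.

\medskip
\noindent\textbf{Step 3: reduction to Lemma~\ref{lem:three}.}

We use K\H{o}nig's theorem in the manner of a crown reduction~\cite{CFJ04}. Let $U$ be the set of ends of inner edges of $G$. Form a bipartite graph between the inner edges and the vertices outside $U$, joining an edge to a vertex when together they span a triangle. Take a minimum vertex cover $J\cup Z$ of this graph, where $J$ consists of inner edges and $Z$ of vertices. Then $|Z|\le k$. By K\H{o}nig's theorem there is a matching of size $|J|+|Z|$. Each of its edges contains exactly one element of $J\cup Z$, so it matches the edges $e\in J$ to distinct vertices $w_e$ outside $T:=U\cup Z$. Note that $|T|\le3k=o(n)$.

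Put $G'=G-J$. A vertex $w\notin T$ has only crossing edges, so in any triangle of $G$ through $w$ the opposite edge is inner. That edge belongs to $J$, because $w\notin Z$. Hence all triangles of $G'$ lie inside $T$. The triangles spanned by $e$ and $w_e$, for $e\in J$, are edge-disjoint and use no edge of $G'[T]$. It follows that $\nu(G)\ge\nu(G')+|J|$, and so
\[
\tau(G')\ge\tau(G)-|J|>2\nu(G)-|J|\ge2\nu(G').
\]
Let $\sigma_X$ and $\sigma_Y$ be the minimum sizes of vertex covers of $G'[X]$ and $G'[Y]$. Deleting two such covers leaves a bipartite graph, so Lemma~\ref{lem:three} forces $\sigma_X+\sigma_Y\ge4$.

A vertex $y\in Y\setminus T$ is in no triangle of $G'$, and all inner edges lie inside $T$. So the non-neighbors of $y$ in $X\cap T$ form a vertex cover of $G'[X]$, and there are at least $\sigma_X$ of them. Similarly, each vertex of $X\setminus T$ has at least $\sigma_Y$ non-neighbors in $Y\cap T$. No pair is counted twice, and $G'$ has the same crossing edges as $G$. By~\eqref{eq:missing},
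\[
cn+k\ge m(G)\ge\sigma_X|Y\setminus T|+\sigma_Y|X\setminus T|\ge4\left(\frac n2-o(n)\right).
\]
Since $k=o(n)$, this contradicts $c<2$, and Theorem~\ref{thm:main} follows.\qed

\section*{Declaration on the Use of Generative AI}
The arguments and text of this paper were produced by Claude, an AI model.

\end{document}
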